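\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathfrak{z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Disc}{\mathbb{D}(X,\sigma)}
\newcommand{\Hinf}{H^\infty(E,Z)}
\newcommand{\row}[2]{\begin{bmatrix} #1 & #2 \end{bmatrix}}

\begin{document}

\title{Weighted Interpolation without Commutant Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Good's Nevanlinna-Pick theorem for the weighted Hardy
algebra of a $W^*$-correspondence, in its full matricial and tangential form.
The proof is a lurking isometry argument completed inside the Hardy algebra. It
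rests on two elementary lemmas about Hilbert space operators, and it needs no
lifting theorem, no dilation, and no description of the commutant of the Hardy
algebra.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Pick and Nevanlinna \cite{Pick,Nevanlinna}, the unit ball of
$H^\infty(\mathbb{D})$ contains a function with values
$\lambda_1,\dots,\lambda_k$ at the points $\omega_1,\dots,\omega_k$ exactly when
\begin{equation}\label{classical}
\left[\frac{1-\lambda_i\overline{\lambda_j}}
{1-\omega_i\overline{\omega_j}}\right]_{i,j=1}^k\geq 0 .
\end{equation}
Muhly and Solel extended this criterion to the Hardy algebra of a
$W^*$-correspondence $E$ over a $W^*$-algebra $M$ \cite{MS04}. Later, following
Popescu \cite{Popescu}, they introduced weighted Hardy algebras $\Hinf$, whose
weights $Z$ come from a sequence $X$ of positive operators \cite{MS16}. Once $M$
is represented on a Hilbert space $H$ by $\sigma$, each $Y\in\Hinf$ becomes a
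$\ms{B}(H)$-valued function $\widehat Y$ on a set $\Disc$. This set carries a
Szeg\"o kernel $\ms{K}$, whose values are maps on $\sigma(M)'$.

Our subject is the interpolation theorem for these algebras, the main result of
Good's paper \cite[Theorem 6.5]{Good}. Given points $\z_i\in\Disc$ and operator
matrices $B_i$, $F_i$, it says that the equations
\[
B_i\,\widehat Y(\z_i)=F_i,\qquad 1\leq i\leq k,
\]
are solved by a contractive matrix $Y$ over $\Hinf$ exactly when the following
analogue of \eqref{classical} is a completely positive map:
\[
[a_{ij}]\longmapsto
\big[B_i\,\ms{K}(\z_i,\z_j)(a_{ij})\,B_j^*
-F_i\,\ms{K}(\z_i,\z_j)(a_{ij})\,F_j^*\big].
\]
Good's proof, the only one of the full statement known to us, has three large
parts. It constructs compatible orthonormal bases for the tensor powers of $E$.
With these it proves a weighted commutant lifting theorem, by an induction on
Parrott's lemma \cite{Parrott} modeled on Arias \cite{Arias}. It then lifts over
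the dual correspondence with dual weights, and returns to $\Hinf$ through the
second dual and the commutant theorem of \cite{MS16}.

We dispense with all three parts. Two applications of a factorization lemma of
Douglas type \cite{Douglas} turn the Pick condition into operators $G_i$ and an
explicit contractive matrix $\Theta$ over $\Hinf$ such that
\[
\row{G_i}{B_i}\widehat\Theta(\z_i)=\row{G_i}{F_i}.
\]
A lemma valid in every ultraweakly closed unital operator algebra then cancels
the $G_i$. Beyond the definitions and basic operator theory, the only result we
quote is Paschke's theorem that a self-dual module has an orthonormal basis.

The argument belongs to the lurking isometry method of Sz.-Nagy and Kor\'anyi
\cite{SK} and Agler \cite{Agler}. The closest earlier work is that of Muhly and
Solel \cite{MS08}, who applied the method to unweighted Hardy algebras; see also
\cite{BBFH}. They pass from a Kolmogorov decomposition of the Pick kernel to a
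transfer function, and prove as a separate theorem that such functions come from
the Hardy algebra. Other noncommutative versions of the method are in
\cite{BMV,PTD}, and Barik, Muhly and Solel \cite{BMS} have recently studied the
complete Pick property of the Szeg\"o kernel over all normal representations of
$M$ at once. Our way of absorbing the weights into one row contraction imitates
the embedding of complete Pick kernels by Agler and McCarthy \cite{AM}, and the
cancellation is a Redheffer feedback connection \cite[Chapter XIV]{FF}. The
saving comes from closing the feedback loop in the algebra, before evaluating at
any point. Membership of the interpolant in $\Hinf$ is then automatic, and one
matrix identity yields both the norm bound and the interpolation conditions.

Section \ref{prelim} fixes notation. Section \ref{lemmas} contains the two
Hilbert space lemmas, and Section \ref{main} the interpolation theorem, Theorem
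\ref{NP}.

\section{Preliminaries}\label{prelim}

\subsection{$W^*$-correspondences}

Let $M$ be a $W^*$-algebra and $E$ a $W^*$-correspondence over $M$, that is, a
self-dual Hilbert $M$-module with a normal unital left action of $M$ by
adjointable operators. Write $E^{\otimes n}$ for its self-dual tensor powers,
with $E^{\otimes 0}=M$, and $I_n$ for the identity of $E^{\otimes n}$. The Fock
space is $\ms{F}(E)=\bigoplus_{n\geq0}E^{\otimes n}$, with left action
$\varphi_\infty$. Infinite sums of operators are ultraweak sums.

Fix a faithful normal unital representation $\sigma$ of $M$ on $H$, and put
\[
N=\sigma(M)',\qquad K_n=E^{\otimes n}\otimes_\sigma H,\qquad
K=\ms{F}(E)\otimes_\sigma H=\bigoplus_{n\geq0}K_n ,
\]
where $K_0$ is identified with $H$. For an adjointable module operator $T$ we
abbreviate $T\otimes I_H$ to $T$. This identifies the $W^*$-algebra
$\ms{L}(\ms{F}(E))$ of adjointable operators with a von Neumann algebra on $K$.
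An element $a\in N$ acts on $K$ as $I\otimes a$, which we again call $a$. It
commutes with $\ms{L}(\ms{F}(E))$.

By \cite[Theorem 3.12 and its proof]{Paschke}, each $E^{\otimes j}$ has an
orthonormal basis $\Lambda_j$. This is a set of mutually orthogonal elements $e$
such that each $\langle e,e\rangle$ is a projection and
$\langle\xi,\eta\rangle=\sum_e\langle\xi,e\rangle\langle e,\eta\rangle$ for all
$\xi,\eta\in E^{\otimes j}$. Choose these bases arbitrarily, and let $\Lambda$
be their disjoint union over $j\geq0$.

Suppose $M$ acts normally and unitally on a Hilbert space $H'$. For
$\xi\in E^{\otimes j}$ define $L_\xi:H'\to E^{\otimes j}\otimes H'$ by
$L_\xi h=\xi\otimes h$. The properties of $\Lambda_j$ say that the operators
$L_eL_e^*$ are mutually orthogonal projections with sum $I$. If
$T\in\ms{L}(E^{\otimes j})$ and $a\in\ms{B}(H')$ commutes with $M$, then
$L_{Te}\,a=(T\otimes a)L_e$, and so
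\begin{equation}\label{parseval}
\sum_{e\in\Lambda_j}L_{Te}\,a\,L_{Te}^*=TT^*\otimes a .
\end{equation}

\subsection{The Weighted Hardy Algebra}

The definitions here are those of \cite{MS16,Good}. An \emph{admissible
sequence} $X$ consists of positive operators $X_n\in\ms{L}(E^{\otimes n})$ that
commute with the left action, with $X_0=0$, $X_1$ invertible, and
$\limsup\|X_n\|^{1/n}<\infty$. Let $R_0=I_0$. For $n\geq1$ let $R_n$ be the
positive square root of the sum of $X_{n_1}\otimes\dots\otimes X_{n_p}$ over all
tuples of positive integers with $n_1+\dots+n_p=n$. Grouping the tuples by their
first entry gives
\begin{equation}\label{recursion}
R_n^2=\sum_{j=1}^nX_j\otimes R_{n-j}^2,\qquad n\geq1 .
\end{equation}
A \emph{sequence of weights} $Z$ associated with $X$ consists of invertible
operators $Z_n\in\ms{L}(E^{\otimes n})$ that commute with the left action, such
that $Z_0=I_0$ and the products
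$Z^{(n)}=Z_n(I_1\otimes Z_{n-1})\cdots(I_n\otimes Z_0)$ satisfy
$Z^{(n)*}Z^{(n)}=R_n^{-2}$. In terms of $V_n=(Z^{(n)})^{-1}$, this reads
\begin{equation}\label{weights}
V_nV_n^*=R_n^2 .
\end{equation}
Fix $X$ and $Z$. For $\xi\in E^{\otimes j}$, the \emph{weighted creation
operator} $W_\xi\in\ms{L}(\ms{F}(E))$ maps each $K_m$ into $K_{j+m}$ by
\begin{equation}\label{creation}
W_\xi|_{K_m}=V_{j+m}^{-1}\,L_\xi\,V_m .
\end{equation}
For $j=0$ it equals $\varphi_\infty(\xi)$. The \emph{weighted Hardy algebra}
$\Hinf$ is the ultraweakly closed algebra generated by all the $W_\xi$.

Let $\z:K_1\to H$ be a bounded operator that intertwines the left actions of
$M$. Its tensorial powers $\z^{(n)}:K_n\to H$ are the intertwiners determined by
$\z^{(0)}=I_H$, $\z^{(1)}=\z$, and
\begin{equation}\label{powers}
\z^{(j+m)}=\z^{(j)}(I_j\otimes\z^{(m)}).
\end{equation}
The set $\Disc$ consists of those $\z$ for which
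\[
q(\z):=\Big\|\sum_{j\geq1}\z^{(j)}X_j\,\z^{(j)*}\Big\|<1 .
\]
Evaluation at such a point is the ultraweakly continuous homomorphism
$Y\mapsto\widehat Y(\z)$ from $\Hinf$ to $\ms{B}(H)$ that sends $W_\xi$ to
$\z^{(j)}L_\xi$ for $\xi\in E^{\otimes j}$, $j\geq0$
\cite[Corollary 5.9]{MS16}. In particular it sends $\varphi_\infty(x)$ to
$\sigma(x)$. Matrices are evaluated entrywise.

\subsection{Operator Matrices}\label{matrices}

For a set or a positive integer $\Omega$, let $K^{(\Omega)}$ be the direct sum
of $\Omega$ copies of $K$, and likewise for $H$. \emph{We use the same symbol
for an operator and for a direct sum of copies of it.} For example, $a\in N$
acts diagonally on $H^{(\Omega)}$ and on $K^{(\Omega)}$. By \eqref{parseval},
the row $L=[L_e]_{e\in\Lambda}:H^{(\Lambda)}\to K$ is bounded and
\begin{equation}\label{coordinates}
LaL^*=a,\qquad a\in N .
\end{equation}

Let $\mathfrak A\subseteq\ms{B}(K)$ be an ultraweakly closed unital algebra. A
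bounded operator $K^{(\Omega)}\to K^{(\Omega')}$ is a \emph{matrix over
$\mathfrak A$} if its entries lie in $\mathfrak A$. Sums and ultraweak limits of
such matrices are again matrices over $\mathfrak A$. So are products, because an
entry of a product is an ultraweakly convergent sum of products of entries.

\section{Factorization and Cancellation}\label{lemmas}

Neither lemma in this section involves correspondences or weights. The first is
Douglas's lemma \cite{Douglas} in the presence of an action of $N$.

\begin{lemma}[Factorization]\label{factor}
Let $N$ act by unital $*$-representations on Hilbert spaces $H_1$ and $H_2$. Let
$P_i:H_1\to H_0$ and $Q_i:H_2\to H_0$, $1\leq i\leq k$, be bounded operators
into a Hilbert space $H_0$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\big\|\sum_{p,i}a_{pi}Q_i^*h_{pi}\big\|\leq
\big\|\sum_{p,i}a_{pi}P_i^*h_{pi}\big\|$ for all finite families $a_{pi}\in N$
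and $h_{pi}\in H_0$;
\item the map $[a_{ij}]\mapsto[P_ia_{ij}P_j^*-Q_ia_{ij}Q_j^*]$ is completely
positive on $M_k(N)$;
\item there is a contraction $T:H_2\to H_1$ that commutes with $N$ and satisfies
$P_iT=Q_i$ for all $i$.
\end{enumerate}
Moreover, if $T$ is as in \textup{(c)} and $\Delta=(I-TT^*)^{1/2}$, then
\begin{equation}\label{defect}
P_iaP_j^*-Q_iaQ_j^*=(P_i\Delta)\,a\,(P_j\Delta)^*,\qquad a\in N .
\end{equation}
\end{lemma}

\begin{proof}
Assume (b). Apply the amplified map to the positive matrix $[a_{pi}^*a_{qj}]$
and evaluate the resulting quadratic form at $(h_{pi})$. This gives (a).

Assume (a). Then $aP_i^*h\mapsto aQ_i^*h$ extends to a linear contraction on the
closed span of the vectors $aP_i^*h$, and this span reduces $N$. Extend by zero
on its orthogonal complement. The resulting operator commutes with $N$, and its
adjoint $T$ satisfies (c).

Assume (c). Both $T$ and $\Delta$ commute with $N$, so
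$a-TaT^*=\Delta a\Delta$. This gives \eqref{defect}, and hence (b).
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
Let $\mathfrak A\subseteq\ms{B}(K)$ be an ultraweakly closed unital algebra, and
let $\Theta:K^{(\Omega)}\oplus K^{(t)}\to K^{(\Omega)}\oplus K^{(s)}$ be a
contractive matrix over $\mathfrak A$. There is a contraction
$Y\in M_{s\times t}(\mathfrak A)$ such that, for all bounded operators $g,b,f$
from $K^{(\Omega)},K^{(s)},K^{(t)}$ into a common Hilbert space,
\[
\row{g}{b}\Theta=\row{g}{f}\quad\Longrightarrow\quad bY=f .
\]
\end{lemma}

\begin{proof}
Write $\Theta$ in $2\times2$ block form. For $0<r<1$ put
\[
D_r=(I-r\Theta_{11})^{-1}\Theta_{12},\qquad Y_r=\Theta_{22}+r\Theta_{21}D_r .
\]
By the Neumann series these are matrices over $\mathfrak A$. They satisfy
\begin{equation}\label{loop}
\Theta\begin{bmatrix}rD_r\\ I\end{bmatrix}=\begin{bmatrix}D_r\\ Y_r\end{bmatrix}.
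\end{equation}
Since $\|\Theta\|\leq1$, it follows that $(1-r^2)D_r^*D_r+Y_r^*Y_r\leq I$. Thus
$\|Y_r\|\leq1$ and $\|D_r\|\leq(1-r^2)^{-1/2}$. Let $Y$ be an ultraweak cluster
point of $Y_r$ as $r\to1$. It is a contraction in $M_{s\times t}(\mathfrak A)$.

Given $g,b,f$ satisfying the hypothesis, multiply \eqref{loop} on the left by
$\row{g}{b}$ to get $rgD_r+f=gD_r+bY_r$. Then
\[
\|f-bY_r\|=(1-r)\|gD_r\|\leq\|g\|\sqrt{\frac{1-r}{1+r}}\longrightarrow0 ,
\]
so $bY=f$.
\end{proof}

\section{Weighted Nevanlinna-Pick Interpolation}\label{main}

The weights enter through two computations. Versions of both are known
(\cite[Theorem 4.5 and Lemma 5.2]{MS16}, \cite[Lemmas 3.4, 6.1 and 6.3]{Good}),
and we prove them directly from the definitions. The first concerns the Cauchy
kernel.

\begin{lemma}\label{cauchy}
For $\z\in\Disc$, the row $C_\z=[\z^{(n)}V_n]_{n\geq0}:K\to H$ is bounded, it is
the identity on $K_0=H$, and
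\begin{equation}\label{eigen}
C_\z Y=\widehat Y(\z)\,C_\z,\qquad Y\in\Hinf .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\Sigma_n=\sum_{m=0}^n\z^{(m)}R_m^2\,\z^{(m)*}$ form an increasing
sequence in $N$. By \eqref{recursion} and \eqref{powers},
\[
\Sigma_n=I+\sum_{j=1}^n\z^{(j)}(X_j\otimes\Sigma_{n-j})\,\z^{(j)*}
\leq\big(1+q(\z)\|\Sigma_n\|\big)I .
\]
Hence $\|\Sigma_n\|\leq(1-q(\z))^{-1}$, and $C_\z$ is bounded by
\eqref{weights}. Its entry at $n=0$ is $I_H$. For $\xi\in E^{\otimes j}$,
equations \eqref{creation} and \eqref{powers} give, on each $K_m$,
\[
C_\z W_\xi=\z^{(j+m)}L_\xi V_m=\z^{(j)}L_\xi\,\z^{(m)}V_m
=\widehat{W_\xi}(\z)\,C_\z .
\]
The elements $Y$ that satisfy \eqref{eigen} form an ultraweakly closed algebra,
so \eqref{eigen} holds on all of $\Hinf$.
\end{proof}

The \emph{Szeg\"o kernel} is defined for $\w,\z\in\Disc$ and $a\in N$ by
\begin{equation}\label{szego}
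\ms{K}(\w,\z)(a)=\sum_{n\geq0}\w^{(n)}(R_n^2\otimes a)\,\z^{(n)*}
=C_\w\,a\,C_\z^* .
\end{equation}
The second computation inverts it.

\begin{lemma}\label{rowlemma}
Put $S_e=W_{X_j^{1/2}e}$ for $e\in\Lambda_j$. The row
$S=[S_e]_{e\in\Lambda}:K^{(\Lambda)}\to K$ is a contractive matrix over $\Hinf$.
For $\w,\z\in\Disc$ and $a\in N$, the row $\widehat S(\z)$ is bounded, the
operator $\widehat S(\w)\,a\,\widehat S(\z)^*$ lies in $N$, and
\begin{equation}\label{inverse}
\ms{K}(\w,\z)\big(a-\widehat S(\w)\,a\,\widehat S(\z)^*\big)=a .
\end{equation}
\end{lemma}

\begin{proof}
Each $S_eS_e^*$ leaves every $K_n$ invariant. It vanishes on $K_n$ if
$e\in\Lambda_j$ with $j>n$ or $j=0$. For $n\geq1$, equations \eqref{creation},
\eqref{weights}, \eqref{parseval} and \eqref{recursion} give
\[
\sum_{e\in\Lambda}S_eS_e^*\Big|_{K_n}
=\sum_{j=1}^nV_n^{-1}(X_j\otimes R_{n-j}^2)(V_n^{-1})^*
=V_n^{-1}R_n^2(V_n^{-1})^*=I .
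\]
So $S$ is a contraction, and $I-SS^*$ is the projection onto $K_0$.

By \eqref{parseval} again, $\|\widehat S(\z)\|^2=q(\z)<1$. The map
$\Phi(a)=\widehat S(\w)\,a\,\widehat S(\z)^*$ on $\ms{B}(H)$ therefore has norm
less than $1$, and $\mathrm{id}-\Phi$ is injective. For $a\in N$, equation
\eqref{parseval} gives $\Phi(a)=\sum_j\w^{(j)}(X_j\otimes a)\z^{(j)*}$. Each
term commutes with $\sigma(M)$, so $\Phi(a)\in N$. Since $S$ commutes with $N$,
equations \eqref{eigen} and \eqref{szego} give
\[
(\mathrm{id}-\Phi)\big(\ms{K}(\w,\z)(a)\big)=C_\w\,a\,(I-SS^*)\,C_\z^*=a,
\qquad a\in N .
\]
Replace $a$ by $(\mathrm{id}-\Phi)(a)$ and use injectivity to obtain
\eqref{inverse}.
\end{proof}

One condition in Good's theorem is phrased in terms of $\ms{F}(E^\sigma)$, the
Fock space of the dual correspondence, so we recall that notation. The $n$th
summand of $\ms{F}(E^\sigma)$ is identified with the space of $M$-intertwiners
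$c:H\to K_n$, with left action $a\cdot c=(I_n\otimes a)c$ and $N$-valued inner
product $\langle c,d\rangle=c^*d$. The element $c_\z\in\ms{F}(E^\sigma)$ has, by
definition, the components $V_n^*\z^{(n)*}$. In other words it is the column
$C_\z^*$. The inner product of $\ms{F}(E^\sigma)\otimes_NH^{(s)}$ thus satisfies
\begin{equation}\label{gram}
\langle a\cdot c_\w\otimes h,\;a'\cdot c_\z\otimes h'\rangle
=\langle aC_\w^*h,\;a'C_\z^*h'\rangle .
\end{equation}

\begin{theorem}[{Weighted Nevanlinna-Pick Interpolation \cite{Good}}]\label{NP}
Let $s,t,k$ be positive integers. For $1\leq i\leq k$, let $\z_i\in\Disc$,
$B_i\in M_s(\ms{B}(H))$ and $F_i\in M_{s\times t}(\ms{B}(H))$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For all $n\geq 1$, $a_{pi}\in N$ and $h_{pi}\in H^{(s)}$,
\[
\Big\|\sum_{p=1}^n\sum_{i=1}^ka_{pi}\cdot c_{\z_i}\otimes F_i^*h_{pi}\Big\|
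\leq
\Big\|\sum_{p=1}^n\sum_{i=1}^ka_{pi}\cdot c_{\z_i}\otimes B_i^*h_{pi}\Big\| ,
\]
the norms being those of $\ms{F}(E^\sigma)\otimes_NH^{(t)}$ and
$\ms{F}(E^\sigma)\otimes_NH^{(s)}$.
\item The map $\ms{A}:M_k(N)\to M_k(M_s(\ms{B}(H)))$ given by
\[
\ms{A}([a_{ij}])=\big[B_i\,\ms{K}(\z_i,\z_j)(a_{ij})\,B_j^*
-F_i\,\ms{K}(\z_i,\z_j)(a_{ij})\,F_j^*\big]
\]
is completely positive.
\item There is $Y\in M_{s\times t}(\Hinf)$ with $\|Y\|\leq1$ and
$B_i\widehat Y(\z_i)=F_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $C_i=C_{\z_i}$ and $\widehat S_i=\widehat S(\z_i)$. By \eqref{gram} and
\eqref{szego}, conditions (1) and (2) are conditions (a) and (b) of Lemma
\ref{factor} for $P_i=B_iC_i$ and $Q_i=F_iC_i$. Each is therefore equivalent to
the existence of a contraction $T:K^{(t)}\to K^{(s)}$ that commutes with $N$ and
satisfies
\begin{equation}\label{target}
B_iC_iT=F_iC_i,\qquad 1\leq i\leq k .
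\end{equation}
By \eqref{eigen} and the surjectivity of $C_i$, condition (3) says that
\eqref{target} is solved by a contractive matrix over $\Hinf$. Such a matrix
commutes with $N$, so (3) implies (1) and (2).

For the converse, let $T$ be as above. Put
$\Omega=\Lambda\times\{1,\dots,s\}$ and
\[
G_i=B_iC_i\,(I-TT^*)^{1/2}L:H^{(\Omega)}\to H^{(s)} .
\]
By \eqref{defect} and \eqref{coordinates}, for every $a\in N$,
\[
B_i\,\ms{K}(\z_i,\z_j)(a)\,B_j^*-F_i\,\ms{K}(\z_i,\z_j)(a)\,F_j^*=G_i\,a\,G_j^* .
\]
Replace $a$ by $a-\widehat S_i\,a\,\widehat S_j^*$, use \eqref{inverse}, and
rearrange:
\[
(G_i\widehat S_i)\,a\,(G_j\widehat S_j)^*+B_i\,a\,B_j^*
=G_i\,a\,G_j^*+F_i\,a\,F_j^* .
\]
Here $\widehat S_i$ is repeated $\Omega$ times, so that it maps
$H^{(\Lambda\times\Omega)}$ to $H^{(\Omega)}$. This identity says that the map
in Lemma \ref{factor}(b) is zero for $P_i=[\,G_i\widehat S_i\ \ B_i\,]$ and
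$Q_i=[\,G_i\ \ F_i\,]$. Hence there is a contraction
\[
U:H^{(\Omega)}\oplus H^{(t)}\to H^{(\Lambda\times\Omega)}\oplus H^{(s)}
\]
that commutes with $N$ and satisfies
\begin{equation}\label{lurking}
\row{G_i\widehat S_i}{B_i}U=\row{G_i}{F_i},\qquad 1\leq i\leq k .
\end{equation}

The entries of $U$ lie in $N'=\sigma(M)$. Apply the $*$-homomorphism
$\varphi_\infty\circ\sigma^{-1}$ to each entry, and call the resulting matrix
$\widetilde U$. Its finite submatrices are contractions, so $\widetilde U$ is a
contraction. By Lemma \ref{rowlemma},
\[
\Theta=\begin{bmatrix}S&0\\0&I\end{bmatrix}\widetilde U:
K^{(\Omega)}\oplus K^{(t)}\to K^{(\Omega)}\oplus K^{(s)}
\]
is a contractive matrix over $\Hinf$. Applied entrywise, \eqref{eigen} gives
$C_iS=\widehat S_iC_i$ and $C_i\widetilde U=UC_i$. Thus, by \eqref{lurking},
\[
\row{G_iC_i}{B_iC_i}\Theta=\row{G_i\widehat S_i}{B_i}U\,C_i
=\row{G_iC_i}{F_iC_i} .
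\]
Lemma \ref{cancel} now provides one contraction $Y\in M_{s\times t}(\Hinf)$ with
$B_iC_iY=F_iC_i$ for all $i$. This is (3).
\end{proof}

\begin{remark}
The standing hypotheses of \cite{Good} that $E$ is full and that its left action
is faithful were not used. Nor did the construction use that the set of points
is finite. The same proof treats any family of data, provided (1) and (2) are
required for each finite subfamily. The weighted commutant lifting and double
commutant theorems of \cite{Good} are of independent interest; our argument
bypasses them and does not reprove them.
\end{remark}

\end{document}
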